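\documentclass{amsart}

\usepackage[a4paper,hmargin=3.5cm,vmargin=4cm]{geometry}
\usepackage{amsfonts,amssymb,amstext}
\usepackage{enumerate}

\def\Ncal{\mathcal{N}}
\def\Hcal{\mathcal{H}}
\def\Ocal{\mathcal{O}}
\def\Bcal{\mathcal{B}}
\def\C{\mathbb{C}}
\def\D{\mathbb{D}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\dist{\operatorname{dist}}
\def\diam{\operatorname{diam}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Complete minimal surfaces, level curves and properness]
{Complete minimal surfaces, level curves of harmonic functions and properness}
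\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every non constant harmonic function $h$ on an open Riemann surface is the third coordinate of a complete conformal minimal immersion in $\R^3$ whose other two coordinates have any prescribed asymptotic behaviour along the non closed level curves of $h$, at almost every height. In particular, these curves can be properly immersed.

This fails with every height in place of almost every height. Each open Riemann surface, $\C$ included, carries a harmonic function such that all conformal minimal immersions in $\R^3$ with that coordinate have dense image. In $\R^4$, by contrast, every harmonic function is a coordinate of a proper conformal minimal immersion.
\end{abstract}

\maketitle

\thispagestyle{empty}

\section{Introduction}\label{sec:intro}

The coordinates of a conformal minimal immersion of a Riemann surface in $\R^3$ are harmonic functions. One may therefore ask how much of the global geometry of the surface is decided by just one of them.

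No such function obstructs completeness. After the example of Jorge and Xavier \cite{jx} and the solution of the simply connected case in \cite{af}, Alarc\'on, Fern\'andez and L\'opez \cite{afl1} realized any non constant harmonic function on any open Riemann surface as a coordinate of a complete minimal immersion, with any compatible flux. They later prescribed $n-2$ coordinates in $\R^n$ \cite{afl2}. See \cite[Chapter 3]{book} for approximation and interpolation, and \cite{ala} for a parametric form of the completeness argument. These results do not prescribe the behaviour of the two free coordinates along level curves. On the other hand, every open Riemann surface admits a proper conformal minimal immersion in $\R^3$ \cite{al1} (see \cite{vr,afo2} for recent refinements), but there no coordinate is given in advance. This paper studies how far the two lines of work can be combined.

If $t$ is a regular value of a harmonic function $h$, we write $L_t$ for the union of the non compact components of $h^{-1}(t)$. The main result is the following.

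\begin{quote}
{\bf Theorem I.} {\em Let $h$ be a non constant harmonic function on an open Riemann surface $\Ncal$, and let $p:\Hcal_1(\Ncal,\Z)\to\R^3$ be a group morphism with third coordinate $\gamma\mapsto\im\int_\gamma\partial h$. Let $\psi:\Ncal\to\R^2$ and $\epsilon:\Ncal\to(0,\infty)$ be continuous, and let $\delta>0$.

Then there is a complete conformal minimal immersion $X:\Ncal\to\R^3$, with $X_3=h$ and flux $p$, such that $|(X_1,X_2)-\psi|<\epsilon$
\begin{enumerate}[\rm (a)]
\item on $L_t$ minus a compact set, for almost every $t\in\R$, and
\item on all of $L_t$, for every $t$ outside a set of measure less than $\delta$.
\end{enumerate}}
\end{quote}
Here the flux of $X$ is the morphism $p_X(\gamma)=\im\int_\gamma\partial X$. Without (a) and (b), this is the main theorem of \cite{afl1}.

Statement (a) is modelled on the theorem of Bagemihl and Seidel \cite{bs} on holomorphic functions with prescribed behaviour along almost every radius, and we borrow their use of Mergelyan's theorem on Cantor families of arcs. For minimal surfaces, the closest result is the Carleman theorem of Castro-Infantes and Chenoweth \cite{cc}, which concerns locally finite families of arcs and compact domains. Choosing $\psi$ proper, or $\psi=0$, we get:

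\begin{quote}
{\bf Corollary II.} {\em Assume in addition that $\Ncal$ has finite topology or that $h$ has a single valued conjugate. Then there is a complete conformal minimal immersion with $X_3=h$ and flux $p$ almost all of whose horizontal sections are proper. There is another one almost all of whose horizontal sections are bounded.}
\end{quote}

One would like $X$ itself to be proper. The half-space theorem of Hoffman and Meeks \cite{hm} excludes bounded $h$. More generally, by a theorem of Collin, Kusner, Meeks and Rosenberg \cite[Theorem 3.1]{ckmr}, the sets $\{h\geq t\}$ and $\{h\leq t\}$ must be parabolic. It is tempting to expect that this condition suffices, so that for instance every non constant harmonic function on $\C$ would be the height of a proper minimal plane. We disprove this. Let $\Ocal(\Ncal)$ be the Fr\'echet space of holomorphic functions on $\Ncal$.

\begin{quote}
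{\bf Theorem III.} {\em Let $\Ncal$ be any open Riemann surface. For all $F$ in a residual subset of $\Ocal(\Ncal)$, every conformal minimal immersion $X:\Ncal\to\R^3$ with $X_3=\re F$ has dense image. Moreover, its section by the plane $\{x_3=t\}$ is dense in that plane for a residual set of heights $t$.}
\end{quote}
So, on every $\Ncal$, the null set of heights discarded in Theorem I is sometimes forced to be residual. Alarc\'on and L\'opez \cite{al2} showed that a generic minimal immersion is dense, whereas here one generic coordinate forces density on all immersions which have it. The obstruction comes from the absence of branch points: the branched minimal surface $(\im F,0,\re F)$ is planar.

A map is {\em almost proper} if the preimages of compact sets have compact components. This property lies between properness and completeness, and it is generic among minimal immersions \cite{al2}. It cannot be added to Theorem I either, even for $h=\re z$ on the unit disc $\D$.

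\begin{quote}
{\bf Theorem IV.} {\em A non constant bounded harmonic function on $\D$ with finite Dirichlet integral is not a coordinate of any almost proper conformal minimal immersion $\D\to\R^3$.}
\end{quote}
Compare \cite[Proposition 1]{af}, where smooth functions on $\overline\D$ are excluded as coordinates of complete bounded minimal discs.

Finally, one more dimension removes every obstruction. By Theorem III, the dimension in the next statement is optimal for each $\Ncal$.

\begin{quote}
{\bf Theorem V.} {\em Every harmonic function on an open Riemann surface is a coordinate of a proper conformal minimal immersion in $\R^4$, with any compatible flux.}
\end{quote}

Two questions remain open. We do not characterize the coordinate functions of proper minimal immersions in $\R^3$. We also do not know whether the first assertion of Corollary II holds without its extra hypothesis, that is, when level sets may contain infinitely many closed curves.

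%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec:prelim}

From now on $\Ncal$ is a fixed open Riemann surface. A {\em region} is a compact connected subsurface of $\Ncal$ with piecewise smooth boundary. A {\em hole} of a compact set $W\subset\Ncal$ is a relatively compact component of $\Ncal-W$, and $W$ is {\em Runge} if it has no holes. A connected Runge set has a basis of neighborhoods formed by smoothly bounded Runge regions.

We use the Mergelyan--Bishop theorem \cite{bishop}: if $W$ is Runge, then every continuous function on $W$ which is holomorphic on $W^\circ$ is a uniform limit of functions in $\Ocal(\Ncal)$.

\subsection{Minimal Surfaces}

We write a conformal minimal immersion $X=(X_1,\ldots,X_n)$ as $X=(w,H)$, where $w=X_1+iX_2$ and $H=(X_3,\ldots,X_n)$. The 1-forms $\alpha=\partial w$ and $\beta=\partial\overline w$ are holomorphic, and
\begin{equation}\label{eq:ab}
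dw=\alpha+\overline\beta,\qquad \alpha\beta=-\sum_{j\geq3}(\partial X_j)^2.
\end{equation}
For $n=3$ and $H=h$, the induced length element is
\begin{equation}\label{eq:metric}
ds_X=|\alpha|+|\beta|\geq 2|\partial h|.
\end{equation}
In particular, $\alpha$ and $\beta$ then have no common zeros. We call $X$ {\em nondegenerate} if $\alpha$ and $\beta$, or equivalently $\partial X_1$ and $\partial X_2$, are linearly independent over $\C$. This property is inherited by close enough approximations on a region.

Let $f$ be holomorphic on a domain containing a point $P_0$, and assume that $(e^f-1)\alpha$ and $(e^{-f}-1)\beta$ are exact there. The L\'opez--Ros deformation \cite{lr}
\begin{equation}\label{eq:LR}
X^f=(w^f,H),\qquad w^f(P)=w(P)+\int_{P_0}^P(e^f-1)\alpha+\overline{\int_{P_0}^P(e^{-f}-1)\beta},
\end{equation}
is a conformal minimal immersion of that domain, with data $(e^f\alpha,e^{-f}\beta)$ and the same flux as $X$.

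The next statement is \cite[Lemma 4.1]{afl2}, applied first to the pair $U\subset V$ and then along an exhaustion of $\Ncal$. For $n=3$ see also \cite[Lemma 3.1]{afl1}.

\begin{theorem}[\cite{afl2}]\label{th:afl}
Let $H:\Ncal\to\R^{n-2}$ be harmonic and non constant, and let $p:\Hcal_1(\Ncal,\Z)\to\R^n$ be a group morphism whose last $n-2$ coordinates are $\im\int\partial H$. Let $U\subset V^\circ$ be smoothly bounded Runge regions and $P_0\in U^\circ$. Let $X=(w,H)$ be a nondegenerate conformal minimal immersion of a neighborhood of $U$ whose flux agrees with $p$.

Then for any $\epsilon>0$ there is a nondegenerate conformal minimal immersion $Y=(\tilde w,H):\Ncal\to\R^n$ with $p_Y=p$, $|Y-X|<\epsilon$ on $U$, and $\dist_Y(P_0,\partial V)>1/\epsilon$.
\end{theorem}

\subsection{Approximation}

In this subsection $X=(w,H)$ is a nondegenerate conformal minimal immersion of $\Ncal$, with $H$ non constant. The arguments are variants of convex integration \cite{gromov} and of the period corrections in \cite{al1,afl2,afo1}.

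The quotient $\alpha/\beta$ is non constant on every arc. Hence every arc carries two continuous functions $g_1,g_2$, vanishing near its ends, such that the vectors $(\int g_k\alpha,-\int g_k\beta)$, $k=1,2$, form a basis of $\C^2$. We call $g_1,g_2$ a {\em dominating pair}.

Given a smooth Jordan arc $\gamma$ from $P$ to $Q$ and a continuous $f:\gamma\to\C$, set
\[
a_f(x)=\int_P^x(e^f-1)\alpha,\qquad b_f(x)=\int_P^x(e^{-f}-1)\beta,\qquad x\in\gamma.
\]

\begin{lemma}\label{lem:arc}
Let $\chi:\gamma\to\C$ be continuous with $\chi(P)=0$, and let $\epsilon>0$. There is a continuous $f:\gamma\to\C$, vanishing near $P$ and $Q$, such that $|a_f+\overline{b_f}-\chi|<\epsilon$ on $\gamma$. We may also require either one of the following conditions:
\begin{enumerate}[\rm (a)]
\item $\re f>\mu$ on $\gamma_0$, for a given $\mu\in\R$ and a given compact $\gamma_0\subset\gamma-\{P,Q\}$.
\item $a_f(Q)=\chi(Q)$ and $b_f(Q)=0$.
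\end{enumerate}
\end{lemma}

\begin{proof}
For (a), start with a continuous $f_1\geq0$ which vanishes near the ends and exceeds $\mu$ on $\gamma_0$. For (b), start with $f_1=0$. Split $\gamma$ into subarcs on each of which $\rho=\chi-a_{f_1}-\overline{b_{f_1}}$ oscillates less than $\epsilon/2$.

Consider a subarc on which $\rho$ has increment $d\neq0$. Choose an interior point $x$ with $\alpha(x)\neq0$, a parameter interval $I$ of length $\tau$ around $x$, and $s\in\C$ such that
\[
\tau\, e^{s+f_1(x)}\alpha(\gamma'(x))=d.
\]
Add $s\theta$ to $f_1$, where $\theta:\gamma\to[0,1]$ is continuous, supported in $I$, and equal to $1$ on all of $I$ but a set of length $\tau^2$. Let $f$ be the result of doing this on all such subarcs.

As $\tau\to0$ we have $\re s>0$ and $|e^s|=O(1/\tau)$. So along $I$ the increment of $a_f-a_{f_1}$ runs through the segment $[0,d]$ up to an error $o(1)$, while that of $b_f-b_{f_1}$ is $O(\tau)$. This gives the required inequality for small $\tau$. Since $\re f\geq f_1$, it also gives (a).

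In case (b), $(a_f(Q),b_f(Q))\to(\chi(Q),0)$ as $\tau\to0$. Fix a dominating pair on a subarc which avoids the points $x$. By the inverse function theorem, adding $z_1g_1+z_2g_2$ to $f$, for suitable $z_1,z_2=o(1)$, removes the error.
\end{proof}

\begin{lemma}\label{lem:periods}
Let $R$ be a Runge region, $W\subset R^\circ$ a Runge compact set, and $G\subset W$ a finite piecewise smooth graph which is a deformation retract of $R$. Let $f$ be continuous on $W$, holomorphic on $W^\circ$, and zero on some subarc of each edge of $G$. Assume that $(e^f-1)\alpha$ and $(e^{-f}-1)\beta$ have no periods on $G$.

Then $f$ is a uniform limit on $W$ of functions $f_j\in\Ocal(\Ncal)$ such that $(e^{f_j}-1)\alpha$ and $(e^{-f_j}-1)\beta$ are exact on $R$.
\end{lemma}

\begin{proof}
The $l$ edges outside a maximal tree of $G$ determine a homology basis. For $u$ continuous on $G$, let $\mathcal P(u)\in\C^{2l}$ be the vector of periods of $(e^u-1)\alpha$ and $(e^{-u}-1)\beta$ on this basis. On each of the $l$ edges take a dominating pair supported where $f=0$. This gives $g=(g_1,\ldots,g_{2l})$ such that the holomorphic map $z\mapsto\mathcal P(f+z\cdot g)$ vanishes at $0\in\C^{2l}$ and has invertible differential there. As $G$ is Runge and has empty interior, we can replace $g$ by an approximation in $\Ocal(\Ncal)^{2l}$ with the same property.

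Choose $u_j\in\Ocal(\Ncal)$ converging to $f$ uniformly on $W$. The maps $z\mapsto\mathcal P(u_j+z\cdot g)$ converge locally uniformly to the previous one, so they have zeros $z_j\to0$. Set $f_j=u_j+z_j\cdot g$.
\end{proof}

\begin{corollary}\label{co:merg}
Let $W$ be a Runge set which is either a finite union of disjoint regions, or a region with finitely many disjoint smooth arcs attached transversally by one or both ends. Let $\chi:W\to\C$ be continuous and constant on each region. Then $(w+\chi,H)$ is a uniform limit on $W$ of nondegenerate conformal minimal immersions $(\tilde w,H)$ of $\Ncal$ with the same flux as $X$.
\end{corollary}

\begin{proof}
In the first case, join the regions by arcs without creating new cycles, and extend $\chi$ continuously. So $W$ is connected and Runge. After a translation, $\chi(P_0)=0$ at a point $P_0$ of one of the regions.

Put $f=0$ on the regions. On each arc, define $f$ by Lemma \ref{lem:arc}(b), applied to $\chi$ minus its initial value. The increments of $\chi$ along a loop add up to zero, so Lemma \ref{lem:periods} applies with $R$ a regular neighborhood of $W$. The immersions $X^{f_j}$ approximate $(w+\chi,H)$ on $W$, and Theorem \ref{th:afl} concludes the proof.
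\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Level Curve Lemma}\label{sec:level}

Fix $h$ and $p$ as in Theorem I. In this section, a {\em solution} is a nondegenerate conformal minimal immersion $(w,h)$ in $\R^3$ whose flux agrees with $p$. It is {\em global} if it is defined on $\Ncal$.

The level curves that we must control cross any labyrinth of Jorge--Xavier type, so completeness needs some care. The first lemma lets us leave almost unchanged a set along which the metric is already large.

\begin{lemma}\label{lem:complete}
Let $K$ be a smoothly bounded region and $P_0\in K^\circ$. Let $C\cong\partial K\times[0,1]$ be a collar of $\partial K$ in $K-\{P_0\}$ without critical points of $h$, and call $r:C\to[0,1]$ its second coordinate. Let $W\ni P_0$ be a connected Runge set, $\Lambda>0$, and $X$ a solution on a neighborhood of $W$ such that
\begin{equation}\label{eq:big}
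ds_X>2\Lambda|\partial r|\quad\text{at every point of }W\cap C.
\end{equation}
Then $X$ is a uniform limit on $W$ of global solutions $Y$ with $\dist_Y(P_0,\partial K)\geq\Lambda/2$.
\end{lemma}

\begin{proof}
Take a Runge region $U$ in the domain of $X$, with $W\subset U^\circ$, such that \eqref{eq:big} holds on $U\cap C$. By a $\mathcal C^0$-small deformation, make $\partial U$ near $C$ a fine zigzag whose sides are almost tangent to the level curves of $r$. Since $\partial h$ has no zeros on $C$, we can arrange that
\begin{equation}\label{eq:zigzag}
2|\partial h(v)|\geq\Lambda|dr(v)|\quad\text{for all $v$ tangent to a side of $\partial U$ at a point of $C$.}
\end{equation}
Choose smoothly bounded Runge regions with $U\subset U_j^\circ$ and $U_j\subset V_j^\circ$, such that $V_j$ shrinks to $U$. Theorem \ref{th:afl} gives global solutions $Y_j$ which converge to $X$ in $\mathcal C^1(U)$ and satisfy $\dist_{Y_j}(P_0,\partial V_j)>j$.

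Suppose that, for infinitely many $j$, some path from $P_0$ to $\partial K$ has $Y_j$-length less than $\Lambda/2$. For large $j$ this path stays in $V_j$, and it contains a subpath $\gamma_j$ in $C$ joining $\{r=0\}$ to $\{r=1\}$. Consider on $C$ the conformal length element
\[
\nu=\max\{2|\partial h|,2\Lambda|\partial r|\}\ \text{ on }U^\circ\cap C,\qquad \nu=2|\partial h|\ \text{ on }C-U^\circ.
\]
By \eqref{eq:metric} and \eqref{eq:big}, $ds_{Y_j}\geq\nu$ on $C$ for large $j$. After reparametrization, a subsequence of the $\gamma_j$ therefore converges uniformly to a Lipschitz path $\gamma$ in $U\cap C$ joining $\{r=0\}$ to $\{r=1\}$. Since $\nu$ is lower semicontinuous, the $\nu$-length of $\gamma$ is at most $\Lambda/2$.

At almost every time at which $\gamma$ lies on $\partial U$, its velocity is zero or tangent to a side of $\partial U$. So \eqref{eq:zigzag} and the definition of $\nu$ give $\nu(\gamma')\geq\Lambda|(r\circ\gamma)'|$ almost everywhere. The $\nu$-length of $\gamma$ is then at least $\Lambda$, a contradiction.
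\end{proof}

We call a Runge region {\em analytic} if its boundary is real analytic and contains no critical point of $h$. Such regions exhaust $\Ncal$.

\begin{definition}
Let $K\subset K'^\circ$ be analytic regions. A number $t$ is {\em adapted} to $(K,K')$ if it is a regular value of $h$ and every arc in $h^{-1}(t)$ with both ends in $K$ lies in $K'^\circ$. We denote by $L_t[K]$ the union of $L_t\cap K$ with all the arcs in $L_t$ having both ends in $K$.
\end{definition}

Let $M$ be an analytic region with $K'\subset M^\circ$. The restrictions of $h$ to $M$, $\partial K$, $\partial K'$ and $\partial M$ have finitely many critical values, which we call {\em exceptional}. Over any interval without exceptional values, $h$ is a trivial fibration of the triple $(M,K',K)$.

Letting $M$ run through an exhaustion, we see that the values not adapted to $(K,K')$ form a Borel set. Apart from the countably many critical values of $h$, this set lies in the bounded interval $h(K)$. Moreover, each regular value is adapted to $(K,K')$ once $K'$ is large, because only finitely many components of $h^{-1}(t)$ meet $K$ and each is closed in $\Ncal$. Consequently,
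\begin{equation}\label{eq:adapted}
\text{the measure of $\{t \text{ not adapted to }(K,K')\}$ tends to $0$ as $K'$ exhausts $\Ncal$.}
\end{equation}

\begin{lemma}\label{lem:level}
Let $K,K',M$ be analytic regions with $K\subset K'^\circ$ and $K'\subset M^\circ$, and let $P_0\in K^\circ$. Consider a global solution $X=(w,h)$, a continuous function $\chi:M\to\C$ vanishing on $K\cup\partial M$, and $\eta>0$.

Then there are a global solution $Y=(\tilde w,h)$ and a Borel set $E\subset\R$ of measure less than $\eta$ such that:
\begin{enumerate}[$(i)$]
\item $|\tilde w-w|<\eta$ on $K$.
\item If $t\notin E$ is adapted to $(K,K')$, then $|\tilde w-w|<\eta$ on $L_t[K]$, and $|\tilde w-w-\chi|<\eta$ on $(L_t\cap M)-L_t[K]$.
\item $\dist_Y(P_0,\partial K')>1/\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose finitely many disjoint compact intervals $J$ without exceptional values, and a nowhere dense compact subset $T$ of their union, such that $E=h(M)-T$ has measure less than $\eta$. From now on we ignore the intervals which contain no adapted value, since they play no role in $(ii)$.

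By a {\em chord} we mean a component of $h^{-1}(t)\cap M$ which is an arc. The chords with $t$ in the intervals $J$ fill finitely many disjoint rectangles $J\times[0,1]$, whose two ends $J\times\{0\}$ and $J\times\{1\}$ lie in $\partial M$.

If a rectangle meets $K$, we cut each of its chords at its first and last points in $K$. This divides the rectangle into three. The middle part lies in $K'^\circ$, because $J$ contains an adapted value and the fibration is trivial over $J$. Each of the other two is called a {\em finger}, and its end on $\partial K$ is its {\em base}. A rectangle which misses $K$ is also called a finger, a {\em free} one, and we choose one of its ends as its base. The {\em teeth} of a finger are its level arcs with height in $T$, oriented away from the base.

Let $Z$ be obtained from the union of $K$ and the middle parts by filling in all holes. It is a Runge region, and $Z\subset K'^\circ$ because $K'$ is Runge. A finger minus its base is connected, reaches $\partial M$, and misses $K$ and the middle parts. Hence free fingers are disjoint from $Z$, and the others meet $Z$ exactly in their bases. For $t\in T$ adapted,
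\begin{equation}\label{eq:cover}
L_t[K]\subset Z,\quad\text{and}\quad (L_t\cap M)-L_t[K]\text{ is covered by teeth.}
\end{equation}

The fingers are disjoint closed discs, each attached to $Z$ along at most one boundary arc, so they do not disconnect any component of $\Ncal-Z$. We can therefore join $Z$ to the base of each free finger by a smooth arc, called a {\em link}. We take the links pairwise disjoint and meeting $Z$ and the fingers only at their ends. The union of $Z$, the links and the fingers is a Runge set. Let $R$ be a regular neighborhood of it. Then $R$ deformation retracts onto a graph $G\subset Z$. Put
\[
W=Z\cup\{\text{links}\}\cup\{\text{bases}\}\cup\{\text{teeth}\}.
\]
This set is compact and connected, and $W^\circ=Z^\circ$. It is Runge, since every gap between teeth opens at the end of its finger opposite to the base.

Take a collar $C\subset K'-Z$ of $\partial K'$ without critical points of $h$, with coordinate $r$ as in Lemma \ref{lem:complete}. By \eqref{eq:ab}, $\alpha$ has no zeros on $C$. Set $\Lambda=4/\eta$ and choose $\mu$ with $e^\mu|\alpha|>2\Lambda|\partial r|$ on $C$.

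\begin{claim}\label{cl:f}
There is a continuous $f:W\to\C$ such that $f=0$ on $Z$ and on the bases, $\re f>\mu$ on $W\cap C$, and
\[
|a_f+\overline{b_f}|<\eta/3\ \text{ on each link},\qquad |a_f+\overline{b_f}-\chi|<\eta/3\ \text{ on each tooth}.
\]
\end{claim}

\begin{proof}
Links and teeth have no ends in $C$, and $\chi$ vanishes on the bases. So Lemma \ref{lem:arc}(a) provides a suitable function on each link and on each single tooth. Write a finger as $J\times[0,1]$. The inequalities are strict and $C$ is closed. Hence a function of $s\in[0,1]$ which works on the tooth $\{t\}\times[0,1]$ also works on all nearby teeth. Since $T\cap J$ is compact and totally disconnected, it splits into finitely many disjoint compact sets, on each of which one function works. These functions vanish near $s=0$, so together they define a continuous $f$.
\end{proof}

Apply Lemma \ref{lem:periods} to $f$, and consider the immersions $X^{f_j}$ on $R^\circ$ given by \eqref{eq:LR}. Every point of $W$ is joined to $P_0$ by a path of uniformly bounded length which runs in $Z$ and then along at most one link, one base and one tooth. Therefore, for large $j$, $X^{f_j}$ is a solution with
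\[
|w^{f_j}-w|<\eta/3\ \text{ on }Z,\qquad |w^{f_j}-w-\chi|<3\eta/4\ \text{ on the teeth}.
\]
Its length element is at least $|e^{f_j}\alpha|>2\Lambda|\partial r|$ on $W\cap C$. Lemma \ref{lem:complete}, applied to $K'$, gives a global solution $Y$ which satisfies $(iii)$ and is within $\eta/4$ of $X^{f_j}$ on $W$. Then $(i)$ holds, and $(ii)$ follows from \eqref{eq:cover}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Descent Lemma}\label{sec:descent}

This section contains the obstruction behind Theorem III. Let $X=(w,h)$ be a conformal minimal immersion in $\R^3$. Wherever $|w|\geq1$, the inequality of \cite[Lemma 2.2]{ckmr} gives, in any conformal coordinate,
\begin{equation}\label{eq:ckmr}
\big|\Delta\log|w|\big|\leq|\nabla h|^2.
\end{equation}
Put $\kappa(t)=1/(1-t^2)$. Where $|w|\geq1$ and $|h|<1$, consider the positive function
\[
\varphi=\log|w|+\kappa(h),\qquad\text{which satisfies}\qquad |\Delta\varphi|\leq(1+\kappa''(h))|\nabla h|^2.
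\]
If $h$ oscillates by $\delta$ on a disc, then $\varphi$ is harmonic there up to an error of order $\delta^2$. We first show that a critical point of $h$ forces $\varphi$ to drop by an amount of order $\delta$. We then construct functions for which this happens so many times that $\varphi$ would become negative.

Set $g(s)=2e^s-e^{2s}$ and $D=\{s\in\C:|s|<4\}$. The critical points of $g$ are the points of $2\pi i\Z$, and they are simple.

\begin{lemma}\label{lem:gain}
For every $C>0$ there is $c>0$ with the following property. Let $(w,h):D\to\R^3$ be a conformal minimal immersion with $|w|\geq1$, $|h|<1$ and $\varphi(0)\leq C$. Assume that, for some $\delta\in(0,c]$ and $y\in\R$,
\[
\Big|\frac{h(s)-h(0)}{\delta}-\re\big(g(s+iy)-g(iy)\big)\Big|\leq c\quad\text{for all }s\in D.
\]
Then $\inf_D\varphi<\varphi(0)-c\delta$.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $X_j=(w_j,h_j)$ with $c_j\to0$ and $y_j\in[-\pi,\pi]$. Passing to a subsequence, we have $y_j\to y$, $h_j(0)\to t\in(-1,1)$ and $w_j(0)\to w_0\neq0$. The functions $k_j=(h_j-h_j(0))/\delta_j$ converge uniformly to $k=\re(g(\cdot+iy)-g(iy))$.

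The functions $v_j=(\varphi_j-\varphi_j(0))/\delta_j$ satisfy $v_j\geq-c_j$ and $v_j(0)=0$, and $\Delta v_j=O(\delta_j)$ on compact sets. On any smaller disc, subtract from $v_j$ the Green potential of its Laplacian and apply Harnack's inequality. This shows that $v_j\to0$ in $\mathcal C^1_{\rm loc}(D)$. Hence
\begin{equation}\label{eq:limit}
\delta_j^{-1}\log|w_j/w_j(0)|\to-\kappa'(t)k\quad\text{in }\mathcal C^1_{\rm loc}(D).
\end{equation}
The radial and vertical directions of $\R^3$ are orthogonal, so the conformal factor $\lambda_j$ of $X_j$ satisfies $\lambda_j^2\leq|\nabla|w_j||^2+|\nabla h_j|^2$. Thus $\lambda_j=O(\delta_j)$ on compact sets. A subsequence of $(X_j-X_j(0))/\delta_j$ then converges to a harmonic map $(\hat w,k)$, and \eqref{eq:limit} gives $\re(\hat w/w_0)=-\kappa'(t)k$. The forms $\hat\alpha=\partial\hat w$ and $\hat\beta=\partial\overline{\hat w}$ satisfy
\[
\hat\alpha/w_0+\hat\beta/\overline{w_0}=-2\kappa'(t)\,\partial k,\qquad \hat\alpha\hat\beta=-(\partial k)^2.
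\]
Therefore neither of them is identically zero, and both vanish at the simple zero $s_0=-iy\in D$ of $\partial k$.

By Hurwitz's theorem, for large $j$ the forms $\alpha_j$ and $\beta_j$ of $X_j$ both have a zero near $s_0$, while $\partial h_j$ has exactly one. Since $\alpha_j\beta_j=-(\partial h_j)^2$, these zeros coincide. This is impossible for an immersion.
\end{proof}

Given $P_0\in\Ncal$ and $m\in\N$, let $\Bcal(P_0,m)$ be the set of those $F\in\Ocal(\Ncal)$ such that $|\re F(P_0)|<1/4$ and some conformal minimal immersion $(w,\re F):\Ncal\to\R^3$ satisfies
\[
|w(P_0)|\leq e^m\qquad\text{and}\qquad |w|\geq1\ \text{ on }\{|\re F|<1\}.
\]

\begin{lemma}\label{lem:descent}
The set $\Bcal(P_0,m)$ is nowhere dense in $\Ocal(\Ncal)$.
\end{lemma}

\begin{proof}
Fix $F_0\in\Bcal(P_0,m)$ and a compact set $K\ni P_0$. It suffices to find $F_1$, arbitrarily close to $F_0$ on $K$, which has a neighborhood disjoint from $\Bcal(P_0,m)$.

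Let $\Omega$ be the component of $\{|\re F_0|<1/4\}$ containing $P_0$. It is not relatively compact, for otherwise $F_0(\Omega)$ would be a bounded, open and closed subset of a vertical strip. So there is $\zeta\in\Ocal(\Ncal)$ unbounded on $\Omega$. After scaling, $|\zeta|<1$ on $K$ and $1$ is a regular value of $|\zeta|$. Follow a path in $\Omega$ from $P_0$ until it first meets $\{|\zeta|=1\}$, and rotate $\zeta$ so that it equals $1$ at that point. There $\sigma=\log\zeta$ is a coordinate on a square
\[
\Sigma=\{|\re\sigma|\leq\rho,\ |\im\sigma|\leq\rho\}\subset\Omega-K.
\]
Let $B=\{|\sigma+\rho/2|\leq\rho/4\}$. Choose a smoothly bounded domain $V$, relatively compact in $\Omega\cap\{|\zeta|<1\}$, which contains $B$ and $P_0$.

We will choose, in this order, a small $\delta>0$, an integer $q\geq\delta^{-2}$, an integer $k_0$, and a large integer $N$. Put $N_k=Nq^k$ and
\[
F_1=F_0+\delta\sum_{k=1}^{k_0}\big(2e^5\zeta^{N_k}-e^{10}\zeta^{2N_k}\big).
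\]
Then $F_1\to F_0$ on $K$ as $N\to\infty$. On $\Sigma$, the $k$-th summand is $g(N_k\sigma+5)$. Let $\ell_k$ be the segment $\Sigma\cap\{\re\sigma=-5/N_k\}$.

Suppose that some $F\in\Bcal(P_0,m)$ satisfies $|F-F_1|<\delta^2$ on $\overline V\cup\Sigma$. Write $h=\re F$, and let $(w,h)$ be the corresponding immersion. We seek a contradiction.

\begin{claim}\label{cl:start}
There is a constant $C$, independent of $\delta,q,k_0$ and $N$, such that for small $\delta$ and large $N$ some point $P_1\in\ell_1$ satisfies $|\im\sigma(P_1)|\leq\rho/2$, $|h(P_1)|<1$ and $\varphi(P_1)\leq C$.
\end{claim}

\begin{proof}
Where $\log|\zeta|\leq-5/N_1$ we have $|F_1-F_0|\leq4\delta$. So $|h|<1/2$ on $\overline V$ and on the rectangle $\{-\rho\leq\re\sigma\leq-5/N_1,\ |\im\sigma|\leq\rho/2\}$. On these sets $v=\log|w|+1-h^2/2$ is positive, and it is superharmonic by \eqref{eq:ckmr}. Let $I\subset\ell_1$ be the right side of the rectangle. Comparison with harmonic measures, in $V-B$ and in the rectangle, gives
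\[
m+1\geq v(P_0)\geq\theta_1\min_Bv\geq\theta_1\theta_2\min_Iv,
\]
where $\theta_1,\theta_2>0$ depend only on $V$, $B$ and $P_0$. Since $\varphi\leq v+2$ on $I$, we may take $C=2+(m+1)/(\theta_1\theta_2)$.
\end{proof}

Let $c$ be the constant given by Lemma \ref{lem:gain} for this $C$.

\begin{claim}\label{cl:step}
If $\delta$ is small in terms of $C$, and $N$ is large, the following holds for all $k<k_0$. Let $P_k\in\ell_k$ satisfy $|\im\sigma(P_k)|\leq3\rho/4$, $|h(P_k)|<1$ and $\varphi(P_k)\leq C$. Then there is $P_{k+1}\in\ell_{k+1}$ with $|h(P_{k+1})|<1$,
\[
|\im\sigma(P_{k+1})-\im\sigma(P_k)|\leq q/N_k\qquad\text{and}\qquad\varphi(P_{k+1})\leq\varphi(P_k)-c\delta/2.
\]
\end{claim}

\begin{proof}
Use the coordinate $s=N_k(\sigma-\sigma(P_k))$, in which $\ell_{k+1}$ is given by $\re s=s^*:=5-5/q$. The half disc
\[
\Pi=\{|s-s^*|\leq q,\ \re s\leq s^*\}
\]
contains $D$, and it lies in $\Sigma$ for large $N$. We estimate the terms of $F_1/\delta$, with absolute implied constants.
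\begin{itemize}
\item On $\Pi$, the $s$-derivative of the sum of the terms of index $j<k$ is $O(1/q)$. The same holds for $F_0/\delta$ if $N$ is large.
\item The $k$-th term is $g(s+iy)$, with $y=N_k\im\sigma(P_k)$. It is $O(1)$ on $\Pi$.
\item The term of index $j>k$ is $O(\exp(-5q^{j-k-1}))$ on $\Pi$ and $O(\exp(-q^{j-k}))$ on $D$.
\end{itemize}
Since $1/q\leq\delta^2$ and $|F-F_1|<\delta^2$, there is an absolute constant $C_1$ such that $|h-h(P_k)|\leq C_1\delta$ on $\Pi$ and
\[
\Big|\frac{h-h(P_k)}{\delta}-\re\big(g(s+iy)-g(iy)\big)\Big|\leq C_1\delta\quad\text{on }D.
\]
Now $1-h(P_k)^2\geq1/C$. So for small $\delta$ we have $1-h^2\geq1/(2C)$, and hence $|w|\geq1$, on $\Pi$. Lemma \ref{lem:gain} provides $P'\in D$ with $\varphi(P')<\varphi(P_k)-c\delta$.

For some $C_2$ depending only on $C$, the function $\varphi-C_2(h-h(P_k))^2$ is superharmonic on $\Pi$. The harmonic measure $\omega$ of the circular part of $\partial\Pi$, seen from $P'$, is $O(1/q)=O(\delta^2)$. Let $P_{k+1}$ minimize $\varphi$ on the diameter of $\Pi$. As $\varphi>0$, we get
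\[
\varphi(P')\geq(1-\omega)\varphi(P_{k+1})-C_2C_1^2\delta^2.
\]
Thus $\varphi(P_{k+1})\leq\varphi(P_k)-c\delta+C_3\delta^2$, with $C_3$ depending only on $C$. The claim follows once $C_3\delta\leq c/2$.
\end{proof}

Take $k_0>1+2C/(c\delta)$. Since $\sum_kq/N_k\leq2/N$, for large $N$ we can start at $P_1$ and apply Claim \ref{cl:step} $k_0-1$ times. This gives $\varphi(P_{k_0})<0$, the desired contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main Results}\label{sec:main}

We now prove the statements of the introduction, beginning with Theorem I. We identify $\R^2$ with $\C$.

\begin{theorem}\label{th:main}
Let $h,p,\psi,\epsilon$ and $\delta$ be as in Theorem I. There is a complete conformal minimal immersion $X=(w,h):\Ncal\to\R^3$ with $p_X=p$ such that the set $L_t\cap\{|w-\psi|\geq\epsilon\}$ is compact for almost every $t$, and empty for all $t$ outside a set of measure less than $\delta$.
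\end{theorem}

\begin{proof}
Choose an exhaustion of $\Ncal$ by analytic regions $K_0,K_1,\ldots$ with $K_{n-1}\subset K_n^\circ$, and fix $P_0\in K_0^\circ$. Let $A_n$ be the set of values not adapted to $(K_{n-1},K_n)$. We take for $K_1$ a coordinate disc so small that $h(K_1)$ has length less than $\delta/3$. Then $A_1-h(K_1)$ is countable. By \eqref{eq:adapted}, we may assume that $A_n$ has measure less than $2^{-n}\delta/3$ for $n\geq2$.

Let $z$ be a coordinate near $K_1$. The data $\alpha=e^{bz}dz$ and $\beta=-(\partial h)^2/\alpha$ define a solution near $K_1$ for at least one $b\in\{0,1\}$. Theorem \ref{th:afl} then provides a global solution $X^0=(w_0,h)$.

Given $X^{n-1}=(w_{n-1},h)$, choose a continuous $\lambda_n:K_{n+2}\to[0,1]$ which vanishes on $K_{n-1}\cup\partial K_{n+2}$ and equals $1$ on $K_{n+1}-K_n^\circ$. Apply Lemma \ref{lem:level} to
\[
(K,K',M)=(K_{n-1},K_n,K_{n+2}),\qquad\chi=\lambda_n(\psi-w_{n-1}),
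\]
and a positive number $\eta_n<2^{-n}\min\{1,\,\delta/3,\,\min_{K_{n+1}}\epsilon\}$. We obtain a global solution $X^n=(w_n,h)$ and a set $E_n$ of measure less than $\eta_n$.

By Lemma \ref{lem:level}$(i)$, the sequence $X^n$ converges uniformly on compact sets to a conformal harmonic map $X=(w,h)$ with flux $p$. Choose each $\eta_n$ small enough in terms of $X^0,\ldots,X^{n-1}$. Then the Cauchy estimates and Lemma \ref{lem:level}$(iii)$ show that $X$ is an immersion with $\dist_X(P_0,\partial K_n)>n$ for all $n\geq1$. Hence $X$ is complete.

Fix $m\geq1$, a value $t\notin\bigcup_{j\geq m}(A_j\cup E_j)$ and a point $x\in L_t-K_m$. Let $n\geq m$ be such that $x\in K_{n+1}-K_n$. Since $L_t[K_{n-1}]\subset K_n$ and $\lambda_n(x)=1$, Lemma \ref{lem:level}$(ii)$ gives $|w_n(x)-\psi(x)|<\eta_n$. For $j>n$, the same statement shows that $w_j(x)$ lies within $\eta_j$ of the segment from $w_{j-1}(x)$ to $\psi(x)$. So
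\[
|w_j(x)-\psi(x)|\leq|w_{j-1}(x)-\psi(x)|+\eta_j,
\]
and therefore $|w(x)-\psi(x)|\leq\sum_{j\geq n}\eta_j<\epsilon(x)$.

By the Borel--Cantelli lemma, almost every $t$ satisfies the above hypothesis for some $m$. This proves the first assertion. If $t$ lies outside $h(K_1)\cup\bigcup_{j\geq1}(A_j\cup E_j)$, a set of measure less than $\delta$, then we can take $m=1$, and $L_t\cap K_1=\emptyset$. This proves the second one.
\end{proof}

\begin{proof}[Proof of Corollary II]
By the maximum principle, no family of closed curves in a regular level set bounds a compact domain. These curves are thus independent in homology, and there are finitely many of them if $\Ncal$ has finite topology. If $h$ has a single valued conjugate there are none, since the conjugate is strictly monotone along regular level curves. In both cases $h^{-1}(t)-L_t$ is compact. Apply Theorem \ref{th:main} with $\epsilon=1$, and with $\psi$ proper or $\psi=0$.
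\end{proof}

\begin{remark}
Closed level curves cannot be included in Theorem I(b). Take $h=\log|z|$ on $\{1<|z|<2\}$, $\psi=0$, and small constants $\epsilon$ and $\delta$. If $|w|<\epsilon$ on two circles close to the two boundary components, then $|w|<\epsilon$ between them. The Cauchy estimates make $\alpha\beta$ small on $\{|z|=3/2\}$, contrary to \eqref{eq:ab}.
\end{remark}

The next two results are Theorems III and IV.

\begin{theorem}\label{th:dense}
For all $F$ in a residual subset of $\Ocal(\Ncal)$, every conformal minimal immersion $X=(w,h):\Ncal\to\R^3$ with $h=\re F$ has dense image, and $w(h^{-1}(t))$ is dense in $\C$ for a residual set of $t\in\R$.
\end{theorem}

\begin{proof}
The set $\Bcal_0$ of those $F$ with $|\re F|\geq1/4$ everywhere is closed, and it has empty interior by Runge's theorem. Let $\Bcal$ be the union of $\Bcal_0$ and the sets $\Bcal(P_0,m)$, where $m\in\N$ and $P_0$ runs through a countable dense subset of $\Ncal$. By Lemma \ref{lem:descent}, $\Bcal$ is meagre.

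Suppose that $X=(w,\re F)$ omits an open set. After a horizontal translation, there are rational numbers $t$ and $r>0$ such that $|w|\geq r$ on $\{|\re F-t|<r\}$. Then $(F-t)/r\in\Bcal$. So $F$ belongs to the meagre set $\bigcup_{r,t}(t+r\Bcal)$.

Finally, assume that $X$ has dense image. The map $h$ is open, so $h(w^{-1}(B))$ is open and dense in $\R$ for every open disc $B\subset\C$. It suffices to intersect these sets over a countable basis of discs.
\end{proof}

\begin{theorem}\label{th:almost}
Let $h:\D\to\R$ be a non constant bounded harmonic function with $\int_\D|\nabla h|^2<\infty$. Then no conformal minimal immersion $X=(w,h):\D\to\R^3$ is almost proper.
\end{theorem}

\begin{proof}
Suppose that $X$ is almost proper. After a translation, $w=A+\overline B$ with $A,B$ holomorphic and $A(0)=B(0)=0$. By \eqref{eq:ab}, $|A'B'|=|\nabla h|^2/4$, so $A$ and $B$ are non constant. Put
\[
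\ell(a)=\int_{\{|A|=a\}}|dB|+\int_{\{|B|=a\}}|dA|.
\]
The coarea formula gives $\int_0^\infty\ell(a)\,da=2\int_\D|A'B'|<\infty$. In particular, $\ell(a)<1$ for some arbitrarily large values of $a$. Fix such a value.

Let $D_a$ be the component of $\{|A|<a,\ |B|<a\}$ containing $0$. It is relatively compact in $\D$, because $X$ is bounded on it. It is simply connected by the maximum principle, so $\partial D_a$ is connected. Suppose that $|B|$ is not identically $a$ on $\partial D_a$. Then the values of $|A|$ on $\partial D_a$ form an interval with right end $a$, and all of them other than $a$ are taken on $\{|B|=a\}$. This interval has length at most $\ell(a)<1$. In any case, one of $|A|$ and $|B|$ exceeds $a-1$ on all of $\partial D_a$.

By symmetry, we may assume that this is $|A|$ for arbitrarily large $a$. Then, for every $t>0$, the component $E_t$ of $\{|A|<t\}$ containing $0$ is relatively compact and simply connected. For $t\geq1$, the connectedness of $\partial E_t$ and the maximum principle give
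\[
\ell(t)\geq\diam B(\partial E_t)=\diam B(E_t)\geq\diam B(E_1)>0.
\]
This contradicts the integrability of $\ell$.
\end{proof}

We close with Theorem V. The proof follows the scheme of Alarc\'on and L\'opez \cite{al1}, in which two coordinates are enlarged alternately. Here a third coordinate absorbs the deformations, and the fourth is never moved.

\begin{theorem}\label{th:R4}
Let $h:\Ncal\to\R$ be harmonic, and let $p:\Hcal_1(\Ncal,\Z)\to\R^4$ be a group morphism with fourth coordinate $\gamma\mapsto\im\int_\gamma\partial h$. Then there is a conformal minimal immersion $X:\Ncal\to\R^4$ such that $X_4=h$, $p_X=p$, and $(X_1,X_2):\Ncal\to\R^2$ is proper.
\end{theorem}

\begin{proof}
Let $\mathcal A$ be the set of conformal minimal immersions $X:\Ncal\to\R^4$ with $X_4=h$ and $p_X=p$ such that $\partial X_1,\partial X_2,\partial X_3$ are pairwise linearly independent. The last condition is inherited by close approximations on a region. It allows us to apply Corollary \ref{co:merg} to any two of the first three coordinates, leaving the other coordinates unchanged.

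We first check that $\mathcal A\neq\emptyset$. Holomorphic 1-forms on $\Ncal$ can have arbitrary periods. So there is a non constant harmonic $u$ whose flux is the third coordinate of $p$. Adding the real part of a holomorphic function if necessary, we have $\Theta=-(\partial u)^2-(\partial h)^2\not\equiv0$. Take a disc with coordinate $z$, centred at $z=0$, on which $\Theta$ and $\partial u$ have no zeros. For large $b>0$, the data $\alpha=e^{bz}dz$, $\beta=\Theta/\alpha$ and $H=(u,h)$ satisfy the independence condition there. Now use Theorem \ref{th:afl}.

\begin{claim}\label{cl:R4}
Let $K\subset L^\circ$ be smoothly bounded Runge regions, and let $X\in\mathcal A$ satisfy $\max\{X_1,X_2\}>\tau$ on $\partial K$, where $\tau\in\R$. Then $X$ is a uniform limit on $K$ of immersions $Y\in\mathcal A$ such that $\max\{Y_1,Y_2\}$ exceeds $\tau$ on $L-K^\circ$ and exceeds $\tau+1$ on $\partial L$.
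\end{claim}

\begin{proof}
The region $L$ is a regular neighborhood of the union of $K$ and finitely many disjoint arcs with ends on $\partial K$. The set $\{\max\{x_1,x_2\}>\tau\}\subset\R^2$ is connected. So by Corollary \ref{co:merg} we may assume that $\max\{X_1,X_2\}>\tau$ on these arcs. Replacing $K$ by a thin regular neighborhood of the union, we reduce to the case in which $L-K^\circ$ consists of annuli.

Divide each component of $\partial K$ into at least three arcs $a_j$, so that $X_{\nu_j}>\tau$ on $a_j$ for some $\nu_j\in\{1,2\}$. Join the division points to $\partial L$ by disjoint arcs. These cut $L-K^\circ$ into closed discs $D_j$ with $D_j\cap K=a_j$. By Corollary \ref{co:merg} again, we may assume that $X_{\nu_j}$ exceeds $\tau$ on the two lateral sides of $D_j$, and exceeds $\tau+1$ at their ends on $\partial L$. Choose a closed disc $D_j'\subset D_j$, disjoint from $a_j$ and from the lateral sides, so large that
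\[
X_{\nu_j}>\tau\ \text{ on }\overline{D_j-D_j'},\qquad X_{\nu_j}>\tau+1\ \text{ on }\overline{D_j-D_j'}\cap\partial L.
\]

Apply Corollary \ref{co:merg} to the pair $(X_2,X_3)$ on the Runge set
\[
\Big(K\cup\bigcup_{\nu_j=2}D_j\Big)\cup\bigcup_{\nu_j=1}D_j',
\]
with $\chi=0$ on the first part and $\chi$ a large positive constant on the discs $D_j'$. The coordinate $X_1$ does not change, the displayed inequalities persist, and now $X_2>\tau+1$ on $D_j'$ whenever $\nu_j=1$. Repeat this with the indices $1$ and $2$ exchanged. The resulting immersion satisfies the claim.
\end{proof}

Exhaust $\Ncal$ by smoothly bounded Runge regions $K_0,K_1,\ldots$ with $K_n\subset K_{n+1}^\circ$. Take an element of $\mathcal A$ and translate it so that its first coordinate is positive on $\partial K_0$. Apply Claim \ref{cl:R4} recursively to $(K_n,K_{n+1})$ with $\tau=n$. If the approximations are close enough, the limit is a conformal minimal immersion $X$ with $X_4=h$, $p_X=p$ and $\max\{X_1,X_2\}>n-1$ on $K_{n+1}-K_n^\circ$ for all $n$. Hence $(X_1,X_2)$ is proper.
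\end{proof}

\begin{thebibliography}{99}

\bibitem{af} A. Alarc\'on and I. Fern\'andez, {\em Complete minimal surfaces in $\R^3$ with a prescribed coordinate function}, arXiv:0808.2363.

\bibitem{afl1} A. Alarc\'on, I. Fern\'andez and F.J. L\'opez, {\em Complete minimal surfaces and harmonic functions}, Comment. Math. Helv. {\bf 87} (2012), 891--904.

\bibitem{afl2} A. Alarc\'on, I. Fern\'andez and F.J. L\'opez, {\em Harmonic mappings and conformal minimal immersions of Riemann surfaces into $\R^N$}, Calc. Var. Partial Differential Equations {\bf 47} (2013), 227--242; arXiv:1007.3124.

\bibitem{afo1} A. Alarc\'on and F. Forstneri\v c, {\em Null curves and directed immersions of open Riemann surfaces}, Invent. Math. {\bf 196} (2014), 733--771.

\bibitem{afo2} A. Alarc\'on and F. Forstneri\v c, {\em Families of proper minimal surfaces}, arXiv:2605.19883.

\bibitem{book} A. Alarc\'on, F. Forstneri\v c and F.J. L\'opez, {\em Minimal surfaces from a complex analytic viewpoint}, Springer, 2021.

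\bibitem{ala} A. Alarc\'on and F. L\'arusson, {\em A strong parametric h-principle for complete minimal surfaces}, arXiv:2106.03495.

\bibitem{al1} A. Alarc\'on and F.J. L\'opez, {\em Minimal surfaces in $\R^3$ properly projecting into $\R^2$}, J. Differential Geom. {\bf 90} (2012), 351--381.

\bibitem{al2} A. Alarc\'on and F.J. L\'opez, {\em Generic properties of minimal surfaces}, arXiv:2412.11563.

\bibitem{bs} F. Bagemihl and W. Seidel, {\em Some boundary properties of analytic functions}, Math. Z. {\bf 61} (1954), 186--199.

\bibitem{bishop} E. Bishop, {\em Subalgebras of functions on a Riemann surface}, Pacific J. Math. {\bf 8} (1958), 29--50.

\bibitem{cc} I. Castro-Infantes and B. Chenoweth, {\em Carleman approximation by conformal minimal immersions and directed holomorphic curves}, arXiv:1906.03215.

\bibitem{ckmr} P. Collin, R. Kusner, W.H. Meeks III and H. Rosenberg, {\em The topology, geometry and conformal structure of properly embedded minimal surfaces}, J. Differential Geom. {\bf 67} (2004), 377--393.

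\bibitem{gromov} M. Gromov, {\em Partial differential relations}, Springer, 1986.

\bibitem{hm} D. Hoffman and W.H. Meeks III, {\em The strong halfspace theorem for minimal surfaces}, Invent. Math. {\bf 101} (1990), 373--377.

\bibitem{jx} L.P.M. Jorge and F. Xavier, {\em A complete minimal surface in $\R^3$ between two parallel planes}, Ann. of Math. {\bf 112} (1980), 203--206.

\bibitem{lr} F.J. L\'opez and A. Ros, {\em On embedded complete minimal surfaces of genus zero}, J. Differential Geom. {\bf 33} (1991), 293--300.

\bibitem{vr} T. Vrhovnik, {\em Every nonflat conformal minimal surface is homotopic to a proper one}, arXiv:2505.15352.

\end{thebibliography}

\end{document}
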